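# Tadpole Screening and the Gauge Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

In models with a low string scale, local closed-string tadpoles make the couplings of a brane-world depend on the size of the transverse space, and hence on $M_P$. Antoniadis and Bachas gave two sufficient conditions for this dependence to be at most logarithmic. We replace them by a criterion that is necessary and sufficient at one loop, for any Ricci-flat transverse space and any positions of the branes. We then bound the tree-level exchanges of massless closed strings to all orders in the string coupling $g$. Their sum converges uniformly in the geometry, and its expansion parameter is $g$ times the geometric mean of the actual and the worst-case one-loop effects. For two transverse dimensions we sum the leading logarithms for an arbitrary set of branes, supersymmetric or not, and prove that the remainder is $O(g)$. The supergravity equations reduce to geodesic motion in field space, along the tree that records how the branes cluster.

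---

The Planck mass of a type-I vacuum whose gauge fields live on branes is

$$
M_P^2\sim g^{-2}M_s^{2+d}\,{\rm Vol}(X), \tag{1}
$$

where $X$ is the $d$-dimensional space of large transverse directions. A string scale $M_s$ near the TeV requires an enormous volume [1]. This accounts for the weakness of gravity only if the volume does not feed back into the couplings on the branes.

Antoniadis and Bachas [2], following [3], traced such feedback to local tadpoles. They found it harmless in two situations: (a) when tadpoles cancel within a string length, and (b) when the fields they source spread effectively in $d_\perp\ge2$ dimensions. At $d_\perp=2$ a logarithm of $M_P$ remains, and they argued that classical supergravity resums it. Their conditions are sufficient, and rest on a one-loop estimate on tori. This leaves open what is necessary, how large the higher orders are, and what the resummed couplings are for a general set of branes.

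The one-loop effect has since been computed in many orbifolds [4], and applied to unification and to radius stabilization [5]. The criterion is still used in its original form [6]. On curved spaces, backreaction is usually estimated from the flat-space Green function [7], or set up order by order in string field theory [8]. Tadpoles have been resummed in model field theories [9]. The classical running on one codimension-two brane was derived by Goldberger and Wise [10], and extended to gravitating, axially symmetric sources in [11]. To our knowledge there is no converse to (a) and (b), no all-order bound uniform in the geometry, and no controlled resummation for general non-supersymmetric configurations.

This letter supplies these three results.

1. The largest one-loop correction is bounded above *and below* by one integral over distance scales, eq. (4). Conditions (a) and (b) are two ways of keeping this integral small, and $M_P$ can decouple when both fail.
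2. The higher orders obey a uniform geometric bound, eq. (13), which is attained at second order. Condition (a), if imposed only on disk and crosscap tadpoles, does not in general protect that order.
3. For $d=2$ the leading logarithms are summed by ordinary differential equations on a tree, with an error that stays $O(g)$ at exponentially large size, eq. (18).

We use the same effective description as [2]: massless closed strings with a string-size form factor, sourced by branes. The brane positions and the zero modes of the bulk fields are held fixed. Our statements are proved within this description. We do not derive it from the world-sheet, and "all orders" means all closed-string trees. Closed-string loops are not included.

## Screening versus Spreading

Set $M_s=1$. Let $X$ be a closed connected manifold with non-negative Ricci curvature. This includes tori of any shape, K3 and Calabi–Yau spaces. Orientifolds and global orbifolds are treated on the covering space. Let $R$ be the diameter of $X$, and $V(x,r)$ the volume of the ball $B(x,r)$. We assume that no direction is far below string size, $V(x,1)\ge v>0$.

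The D-branes and orientifold planes sit at points $x_a$. They carry integer tadpoles $q_a$, with $\sum q_a=0$ and $\sum|q_a|=N$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $d$, $N$ and $v$, and $\asymp$ denotes such an inequality in both directions.

At first order, point sources excite the dilaton, the warp factor, the trace of the transverse metric and the Ramond–Ramond (RR) potential along the branes. All of these are scalars on $X$. If $K_t$ is the kernel of $e^{t\Delta}$, the annulus and Möbius correction to a coupling at $x$ is therefore proportional to $g\,u(x)$, where

$$
u=G_1\mu,\qquad \mu=\sum_a q_a\delta_{x_a},\qquad
G_s=\int_s^\infty dt\,\Big(K_t-\frac1{{\rm Vol}(X)}\Big). \tag{2}
$$

On a torus this is the momentum sum of [2], with a Gaussian cutoff.

Join two sources whenever their distance is at most $r$, and call the connected components the *clusters* at scale $r$. A cluster $\mathcal C$ has total charge $Q_{\mathcal C}$. We put $V_{\mathcal C}(r)=\min_{a\in\mathcal C}V(x_a,r)$, and define

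$$
\mathcal I=\int_1^\infty r\,dr\sum_{\mathcal C\ {\rm at\ scale}\ r}\frac{|Q_{\mathcal C}|}{V_{\mathcal C}(r)},
\qquad
\mathcal E=1+\sum_a q_a\,u(x_a). \tag{3}
$$

*For every such space and every configuration of sources,*

$$
1+\max_X|u|\ \asymp\ 1+\max_{a,b}|u(x_a)-u(x_b)|\ \asymp\ \mathcal E\ \asymp\ 1+\mathcal I . \tag{4}
$$

The second expression involves only differences between sources, so it cannot be removed by redefining the zero modes.

The proof uses three standard facts about non-negative Ricci curvature. The first is the Bishop–Gromov theorem: $V(x,r)/r^d$ does not increase with $r$. Balls with radii of order $r$, and centres within $O(r)$ of each other, thus have comparable volumes. The other two are the Li–Yau bounds [12] and the Bakry–Émery inequality [13],

$$
\frac{e^{-{\rm dist}(x,z)^2/3t}}{V(x,\sqrt t)}\lesssim K_t(x,z)\lesssim\frac{e^{-{\rm dist}(x,z)^2/5t}}{V(x,\sqrt t)},
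\qquad
|\nabla e^{t\Delta}f|^2\le e^{t\Delta}|\nabla f|^2 . \tag{5}
$$

The weight $r\,dr/V$ is familiar from the Green function of a single charge in a non-compact space [12]. Here we must also control the cancellations between opposite charges.

By neutrality, $\mathcal E\lesssim1+\max|u(x_a)-u(x_b)|\lesssim1+\max|u|$. It remains to show that $|u|\lesssim1+\mathcal I$ and that $\mathcal I\lesssim\mathcal E$.

Consider first a dipole $\nu=\delta_x-\delta_y$, with ${\rm dist}(x,y)\le N\rho$ and $\rho\ge1$. We claim that

$$
|G_1\nu|\lesssim1+J(x,\rho)+J(y,\rho),\qquad J(x,\rho)=\int_1^\rho\frac{r\,dr}{V(x,r)} . \tag{6}
$$

Put $s=\rho^2$. By (5), the times $t<s$ contribute at most a constant times $J(x,\rho)+J(y,\rho)$. The remainder is $w=G_s\nu$. Let $\epsilon=\rho^2/V(x,\rho)$. Since $\epsilon\le2J(x,\rho)+1/v$, it suffices to prove $|w|\lesssim\epsilon$.

The lower bound on $K_{2s}$ decays more slowly than the upper bound on $K_s$. Hence there is a constant $A>N$ such that, for $z$ outside $B=B(x,A\rho)$, both $K_{2s}(y,z)>K_s(x,z)$ and $K_{2s}(x,z)>K_s(y,z)$. The function

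$$
\tilde w=w+\int_s^{2s}K_t(y,\cdot)\,dt
\qquad\text{obeys}\qquad
\Delta\tilde w=K_{2s}(y,\cdot)-K_s(x,\cdot).
$$

Its Laplacian is positive outside $B$, so its maximum lies in $B$. It also differs from $w$ by $O(\epsilon)$. Exchanging $x$ and $y$ gives the same control of the minimum of $w$. The oscillation of $w$ on $X$ is thus at most $\omega+O(\epsilon)$, where $\omega$ is its oscillation on $B$.

Now write $w=e^{s\Delta/2}w_1$ with $w_1=G_{s/2}\nu$. Integration by parts gives $\int|\nabla w_1|^2=w(x)-w(y)\le\omega$. By (5) we then have $|\nabla w|^2\lesssim\omega/V(x,\rho)$ on $B$. Integrating along geodesics from $x$ gives $\omega^2\lesssim\epsilon\,\omega$. Since $w$ has zero mean, $|w|\lesssim\epsilon$, and (6) follows.

For a general configuration, split the sources into $N$ unit charges and let $r$ increase from $1$. Whenever a cluster contains two unpaired opposite charges, pair them. A pair formed at scale $\rho$ has separation at most $N\rho$, so (6) applies to it. At every scale a cluster contains exactly $|Q_{\mathcal C}|$ unpaired charges. The integrals $J$ of all the pairs therefore add up to at most $\mathcal I$, which proves $|u|\lesssim1+\mathcal I$.

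For the converse we use

$$
\mathcal E-1=\int_1^\infty dt\,\|e^{t\Delta/2}\mu\|_2^2 . \tag{7}
$$

By (5) and Bishop–Gromov, there is a constant $\theta<1$ such that, for $t=\theta^2r^2$, the mass of $K_{t/2}(x,\cdot)$ outside $B(x,r/2)$ is below $1/(2N)$. Let $\mathcal C$ be a charged cluster at scale $r$, and let $U$ be the union of the balls of radius $r/2$ around its members. The corresponding balls around the other sources do not meet $U$. Therefore

$$
\Big|\int_Ue^{t\Delta/2}\mu\Big|\ge|Q_{\mathcal C}|-\tfrac12\ge\tfrac12 .
$$

The Cauchy–Schwarz inequality gives $\|e^{t\Delta/2}\mu\|_2^2\ge1/(4\,{\rm Vol}\,U)\gtrsim1/V_{\mathcal C}(r)$. Choose at each $r>1/\theta$ the charged cluster with the smallest $V_{\mathcal C}$, and insert this bound in (7). Since $\sum|Q_{\mathcal C}|\le N$, and the range $r<1/\theta$ contributes $O(1)$ to $\mathcal I$, we obtain $\mathcal I\lesssim\mathcal E$. This completes the proof of (4).

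*The Planck scale thus decouples at one loop, on all the sources, if and only if $\mathcal I$ stays bounded. The sensitivity is at most logarithmic if and only if $\mathcal I=O(\log M_P)$.* Different scales can cancel on one particular brane, but the effect then shows up on another source.

A charged cluster contains a charged cluster at every smaller scale. There is hence a *screening length* $r_*\ge1$, such that all clusters are neutral precisely when $r\ge r_*$. In any geometry $\mathcal I\ge(r_*^2-1)/(2\,{\rm Vol}\,X)$. By (1), decoupling therefore always requires $r_*\lesssim gM_P/M_s^2$.

On a torus, $r_*$ is the only property of the configuration that matters. Let $L_1\ge\dots\ge L_d\ge1$ be the lengths of a reduced lattice basis, so that $V\asymp\prod_i\min(r,L_i)$. The range $r<L_3$ contributes $O(1)$ to (3), and the other ranges give

$$
\mathcal E\ \asymp\ 1+\frac{r_*}{L_2\cdots L_d}+\frac{\log_+\!\big(\min(r_*,L_2)/L_3\big)}{L_3\cdots L_d}. \tag{8}
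$$

Here $\log_+=\max(\log,0)$, while missing lengths and empty products equal one. Condition (a) is the case $r_*\asymp1$. Condition (b) is the requirement that (8) grow at most logarithmically even when $r_*\asymp L_1$.

## Beyond One Loop

The higher orders involve a second number, which depends on the geometry alone:

$$
\mathcal R=1+\max_xG_1(x,x)\ \asymp\ 1+\max_xJ(x,R). \tag{9}
$$

We take $R\ge2$ from now on. The upper bound in (9) follows by averaging (6) over $y$, with $\rho=R$. For the lower bound, apply (4) to a dipole joining $x$ to a point at distance at least $R/2$. It has $\mathcal E\le4\mathcal R$, and $J(x,R)\lesssim1+J(x,R/2)$. Thus $\mathcal R$ is the size of the one-loop effect for the worst placement of the branes. On a torus it is given by (8) with $r_*=L_1$.

Let $\psi^i$ be the bulk fields, taken constant along the branes and of zero mean on $X$. We include the form factor by letting every vertex depend on $\Phi=P\psi$, with $P=e^{\Delta/2}$. Each brane sees the average $\langle f\rangle_a=(Pf)(x_a)$. The action per unit world-volume is $S/g^2$, with

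$$
S[\psi]=\frac12\int\eta_{ij}\nabla\psi^i\!\cdot\!\nabla\psi^j+W[P\psi],\qquad
W[\Phi]=\frac12\int h^{mn}_{ij}(\Phi)\,\partial_m\Phi^i\partial_n\Phi^j+g\sum_a\langle T_a(\Phi)\rangle_a . \tag{10}
$$

The constant matrix $\eta$ is non-degenerate and may have any signature. The functions $h$ and $T_a$ are analytic near zero, with $h(0)=0$. A parameter of the theory on brane $a$ has the form $\langle f(\Phi)\rangle_a$, with $f$ analytic. Constants may now also depend on these data.

On a flat torus, (10) covers the full two-derivative bosonic supergravity in de Donder and Feynman gauges, with the Einstein term written in its $\Gamma\Gamma$ form. On a curved $X$ it covers the fields that are scalars on $X$, but not the tensor modes.

Take first $T_a=q_aT$, as for parallel D-branes and orientifold planes, and define

$$
\lambda=|g|\sqrt{\mathcal E\,\mathcal R},\qquad
\|\psi\|=\|\nabla\psi\|_2,\qquad
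|\Phi|_*=\sup|\Phi|+\sqrt{\mathcal R}\,\|\nabla\Phi\|_2 .
$$

The geometry enters only through two Cauchy–Schwarz inequalities,

$$
|P\psi(x)|\le\sqrt{\mathcal R}\,\|\psi\|,\qquad
\Big|\sum_aq_a\langle f\rangle_a\Big|\le\sqrt{\mathcal E}\,\|\nabla f\|_2 . \tag{11}
$$

The first gives $|P\psi|_*\le2\sqrt{\mathcal R}\|\psi\|$.

Allow $\Phi$ and $g$ to be complex. Then $W$ is holomorphic in a ball of fixed radius in the norm $|\cdot|_*$. In this ball its bulk part is $O(|\Phi|_*^3/\mathcal R)$. Its brane part is $O(\lambda|\Phi|_*/\mathcal R)$, by (11). Cauchy's estimates give, in a smaller ball,

$$
\mathcal R\,|W'[\Phi]\xi|\lesssim(|\Phi|_*^2+\lambda)\,|\xi|_*,\qquad
\mathcal R\,|W''[\Phi](\xi,\zeta)|\lesssim(|\Phi|_*+\lambda)\,|\xi|_*|\zeta|_* . \tag{12}
$$

The field equation is $\psi=F(\psi)$, where $F$ is defined by $\int\eta\,\nabla F(\psi)\cdot\nabla\chi=-W'[P\psi]P\chi$ for all $\chi$ of zero mean. Put $z=\sqrt{\mathcal R}\|\psi\|$. Equation (12) says that $\sqrt{\mathcal R}\|F\|\lesssim z^2+\lambda$, and that the derivative of $F$ has norm $\lesssim z+\lambda$.

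There are therefore constants $z_0$ and $c$ such that, for $\lambda\le c$, $F$ maps the ball $z\le z_0$ into itself and contracts distances by at least one half. Its fixed point is holomorphic in $g$, and has $\sup|\Phi|\le z_0$. The Taylor series of this fixed point is the sum of the tree diagrams. Cauchy's estimate in $g$ now bounds the term of order $g^k$:

$$
\sup_X|\Phi^{(k)}|\ \le\ z_0\,\big(g\sqrt{\mathcal E\mathcal R}/c\big)^k . \tag{13}
$$

*The series converges for $g\sqrt{\mathcal E\mathcal R}<c$, with $c$ independent of the size and shape of $X$ and of the positions of the branes.*

With several neutral species of source, $\mathcal E$ is replaced by its sum over species. For arbitrary $T_a$, with no neutrality assumed, the brane part of $W[\Phi]-W[0]$ is $O(g\sup|\Phi|)$. The same proof then holds with $\lambda=|g|\mathcal R$.

Return to $T_a=q_aT$, and let $\lambda\le c/2$. The first term of the series gives

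$$
\langle\Phi^i\rangle_a=-g\,\eta^{ij}\partial_jT(0)\,(G_2\mu)(x_a)+O(g^2\mathcal E\mathcal R), \tag{14}
$$

and $G_2\mu=u+O(1)$. If $g\mathcal R$ is below a small constant, the remainder is a small fraction of $g\mathcal E$. The two-sided estimate then extends to the full sum: for $\partial T(0)\neq0$,

$$
g+\max_{a,b}|\langle\Phi\rangle_a-\langle\Phi\rangle_b|\ \asymp\ g\,(1+\mathcal I).
$$

The table collects the results for a space of fixed shape and size $R$, with $r_*\ge2$.

| $d$ | one-loop effect | expansion parameter |
|:-:|:-:|:-:|
| $1$ | $g\,r_*$ | $g\sqrt{r_*R}$ |
| $2$ | $g\log r_*$ | $g\sqrt{\log r_*\,\log R}$ |
| $\ge3$ | $g$ | $g$ |

## The Renormalization Group on a Tree

Let $X$ now be a flat two-torus of fixed shape, so that $\mathcal R\asymp\log R$. We allow $n$ sources with arbitrary functions $T_a$, and assume that $g\log R$ is below a small constant. Constants may depend on $n$ and on the shape, but not on $R$ or on the positions.

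In conformal gauge, and with the unsourced two-dimensional gauge fields set to zero, the bulk theory is a sigma model. Its metric is $\gamma_{ij}(\Phi)$, so that $h^{mn}_{ij}=\delta^{mn}(\gamma_{ij}-\eta_{ij})$. The Weyl factor and the two-dimensional dilaton are among its coordinates.

As $r$ grows from $1$ to $R$, the clusters merge and trace out a rooted tree. A cluster that exists for $r_-\le r<r_+$ is an edge. It has coordinate $t=\frac1{2\pi}\log r$ and length $\ell=\frac1{2\pi}\log(r_+/r_-)$. For a map $\varphi$ from the tree to field space, vanishing at the root $r=R$, define

$$
\mathcal V=\frac1{2g}\sum_{\rm edges}\int dt\,\gamma_{ij}(\varphi)\,\dot\varphi^i\dot\varphi^j+\sum_aT_a(\varphi_a), \tag{15}
$$

where $\varphi_a$ is the value at the leaf containing source $a$.

At a stationary point each edge is a geodesic. Its momentum $p_i=\gamma_{ij}\dot\varphi^j/g$ obeys

$$
p=\sum_{a\in{\rm leaf}}\partial T_a(\varphi_a)\quad\text{at a leaf},\qquad
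p_{\rm parent}=\sum p_{\rm children}\quad\text{at a merger}. \tag{16}
$$

These equations involve $g$ only through the products $g\ell$. When the products vanish, the equations force $\varphi=0$ and then fix the momenta from the leaves upwards. The implicit function theorem therefore gives a unique nearby solution, analytic in the $g\ell$.

Equivalently, let $T_{\mathcal C}(\varphi,t)$ be the stationary value of the part of (15) lying below a given point of the tree. It obeys the Hamilton–Jacobi equation

$$
r\frac{\partial T_{\mathcal C}}{\partial r}=-\frac g{4\pi}\,\gamma^{ij}\,\partial_iT_{\mathcal C}\,\partial_jT_{\mathcal C}, \tag{17}
$$

and the functions $T_{\mathcal C}$ add when clusters merge. For one brane and one free field, (17) is the flow of [10]. The fusion of two running defects was studied in [14], and necks of harmonic maps are known to converge to geodesics [15]. What we add is a uniform error bound for the whole network.

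*If $\psi$ is the solution of the previous section and $\varphi$ is the solution on the tree, then*

$$
\frac{S[\psi]}g=\mathcal V+O(g),\qquad
\langle f(\Phi)\rangle_a=f(\varphi_a)+O(g). \tag{18}
$$

The tree thus gives all the terms $(g\log)^k$, both in the effective potential and in every coupling. To prove this we will construct a field $\psi_0$ that satisfies

$$
S[\psi_0]=g\mathcal V+O(g^2),\qquad |S'[\psi_0]\chi|\lesssim g\,\|\chi\| . \tag{19}
$$

Choose a source $x_{\mathcal C}$ in each cluster, and a large constant $A$. The *neck* of the cluster is the annulus $Ar_-<|x-x_{\mathcal C}|<r_+/A$, which may be empty. A cluster has diameter at most $nr_-$, and lies at distance at least $r_+$ from the other sources. For large $A$ the necks are therefore embedded, disjoint, and nested in the same way as the clusters.

Shorten each edge to the range of $t$ covered by its neck, contracting it if the neck is empty. This changes each $\ell$ by $O(1)$, and hence $\mathcal V$ by $O(g)$. We may thus work with the shortened tree.

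Define $\Phi_0=\varphi\big(\frac1{2\pi}\log|x-x_{\mathcal C}|\big)$ on each neck, and extend it continuously by constants. On a neck $|\nabla\Phi_0|\lesssim g/|x-x_{\mathcal C}|$. It follows that $\sup|\nabla\Phi_0|\lesssim g$ and $|\Phi_0|_*\lesssim g\mathcal R$. The mean of $\Phi_0$ is $O(g)$, because the logarithm is integrable. Let $\psi_0$ be $\Phi_0$ minus its mean.

We first check (19) for the functional $S_0[\Phi]=\frac12\int\eta\nabla\Phi\cdot\nabla\Phi+W[\Phi]$, in which the field is not smoothed. At $\Phi_0$ its bulk term is exactly $g$ times the first term of (15). Also $\langle T_a(\Phi_0)\rangle_a=T_a(\varphi_a)+O(g)$. Hence $S_0[\Phi_0]=g\mathcal V+O(g^2)$.

Next vary $S_0$ in the direction $\xi=P\chi$. On a neck only the circular average $\bar\xi(t)$ contributes. The geodesic equation then leaves the boundary terms $\pm g\,p\cdot\bar\xi$. Source $a$ contributes $g\,\partial T_a(\varphi_a)\cdot\langle\xi\rangle_a+O(g^2\sup|\xi|)$, and this error is $O(g\|\chi\|)$ by (11).

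The circles and Gaussians that meet at one vertex of the tree have sizes comparable to a single scale $r$, and centres within $O(r)$ of each other. The torus Green function is $\frac1{2\pi}\log(R/{\rm dist})+O(1)$. Regarded as unit charges, any two of them therefore have mutual energy and self-energies equal to $\frac1{2\pi}\log(R/r)+O(1)$. Their difference has energy $O(1)$. By Cauchy–Schwarz, the corresponding averages of $\xi$ agree up to $O(\|\chi\|)$.

The common value drops out of the variation because of (16). At the root $r\asymp R$, so each average is itself $O(\|\chi\|)$, since $\xi$ has zero mean. We conclude that $|S_0'[\Phi_0]\xi|\lesssim g\|\chi\|$.

It remains to restore the smoothing. Put $\delta=P\psi_0-\Phi_0$, so that $\sup|\delta|\lesssim g$. Consider the positive quadratic form

$$
\mathcal Q(Y)=\int\bar Y\cdot(1-P)Y=\tfrac12\,\mathbb E_y\|Y(\cdot+y)-Y\|_2^2 ,
$$

where $y$ is a unit Gaussian shift. Take $Y$ to be $\nabla\Phi_0$ or $h(\Phi_0)\nabla\Phi_0$, and cut each neck into annuli of radius $2^j$, with $j\ge0$.

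The piece of $Y$ on one annulus has supremum $\lesssim g\,2^{-j}$ and total variation $\lesssim g$. A shift by $y$ changes it in $L^1$ by at most $|y|$ times its total variation. Its value of $\mathcal Q$ is thus $\lesssim g^22^{-j}$. Summing the square roots gives $\mathcal Q(Y)\lesssim g^2$. Since $\nabla\delta=(P-1)\nabla\Phi_0$ and $0\le1-P\le1$, we find

$$
\|\nabla\delta\|_2\lesssim g,\qquad
\Big|\int h(\Phi_0)\nabla\Phi_0\cdot\nabla\delta\Big|\lesssim g^2,\qquad
|\delta|_*\lesssim g\sqrt{\mathcal R}. \tag{20}
$$

The terms of $W'[\Phi_0]\delta$ in which $\delta$ is not differentiated are $O(g^3\mathcal R+g^2)=O(g^2)$. Equations (12) and (20) then give

$$
\begin{aligned}
S[\psi_0]-S_0[\Phi_0]&=W'[\Phi_0]\delta+O(|\delta|_*^2/\mathcal R)=O(g^2),\\
S'[\psi_0]\chi-S_0'[\Phi_0]\xi&=-\int\eta\nabla\delta\cdot\nabla\chi+O(|\delta|_*|\xi|_*/\mathcal R)=O(g\|\chi\|).
\end{aligned}
$$

This establishes (19).

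The field $\psi_0$ lies in the ball where $F$ is a contraction, and (19) gives $\|\psi_0-F(\psi_0)\|\lesssim g$. Hence $\|\psi-\psi_0\|\lesssim g$. As $S'[\psi]=0$ and $S''$ is bounded, $S[\psi]=S[\psi_0]+O(g^2)$. This is the first half of (18).

For the second half, replace $T_a$ by $T_a+\beta f$, with $\beta$ complex and $|\beta|\le1$. All the estimates are uniform in $\beta$, so $S/g-\mathcal V$ is a holomorphic function of $\beta$ of size $O(g)$. Its derivative at $\beta=0$ is then also $O(g)$. By stationarity this derivative is $\langle f(\Phi)\rangle_a-f(\varphi_a)$, which completes the proof.

The bulk action can be enlarged in two ways without affecting (13) or (18). A term $\epsilon^{mn}b_{ij}(\Phi)\partial_m\Phi^i\partial_n\Phi^j$ is already of the form (10). It vanishes at $\Phi_0$ together with its first variation, because $\nabla\Phi_0$ has rank at most one.

One may also add finitely many $\alpha'$ corrections, at least cubic in $\Phi$ and with four or more derivatives. After integration by parts, each contains two factors of the type $\partial^k\Phi$ with $k\ge2$, or $(\partial\Phi)^2$. For $k\ge1$, both the supremum and the $L^2$ norm of $\partial^kP\psi$ are $\lesssim\|\psi\|$. The new terms are therefore $O(z^3/\mathcal R)$, and the contraction argument is unchanged.

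On $P\psi_0$ each of the two factors has $L^2$ norm $O(g)$. For $(\partial\Phi)^2$ this follows from the bounds on $\nabla\Phi_0$. For $\partial^k\Phi$ it follows from $\mathcal Q(\nabla\Phi_0)\lesssim g^2$ and the inequality $x^{k-1}e^{-x}\lesssim1-e^{-x/2}$, with $x$ the squared momentum. These corrections thus stay within the errors of (19), and do not affect the leading logarithms, as anticipated in [2].

## Three Examples

The first example has complete decoupling although (a) and (b) both fail. Take a rectangular three-torus with sides $(L^3,L,L)$ and $L\gg1$. It carries eight orientifold six-planes of charge $-4$, and 32 D6-branes. Place the D-branes on the long axis in four groups of eight, at $\pm L^2$ and at $L^3/2\pm L^2$.

The tadpoles are uncancelled out to $r_*\asymp L^2$, so (a) fails. The Green function is dominated by its linear growth, with $\mathcal R\asymp L$, so $d_\perp=1$ and (b) fails. Nevertheless (8) gives $\mathcal E\asymp1$, and the one-loop corrections stay bounded as $M_P\to\infty$. If all the D-branes are moved to the origin, then $r_*\asymp L^3$ and the corrections grow like $L\propto M_P^{2/5}$. The effective dimensionality is the same in both cases.

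The second example shows that the remainder in (14) cannot be improved in general. On a circle of length $L$, take two fields with Lagrangian $\frac12\sigma'^2+\frac12e^{2\sigma}\phi'^2$, and let $T=\phi$. Place charges $\pm1$ at distance $r_*$, with $1\ll r_*\ll L$. Then $\mathcal E\simeq r_*$ and $\mathcal R\simeq L/12$.

At first order $|\phi'|\simeq g$ between the charges, and $|\phi'|\simeq gr_*/L$ outside. At second order $\sigma=-G_1(\phi'^2)$. Near the charges $G_1\simeq L/12$, so that there

$$
\sigma\simeq-\frac{g^2r_*L}{12}\simeq-g^2\,\mathcal E\,\mathcal R . \tag{21}
$$

Now keep $r_*$ fixed and let $L$ grow. The one-loop effect is bounded, yet the next order grows linearly. The field energy of a neutral cluster is itself a local tadpole. Condition (a) must therefore be imposed anew at this order, or be enforced by a symmetry.

The last example applies (18) to seven-branes without supersymmetry. Write the Einstein metric as $ds^2=\varrho^{1/4}dx_8^2+e^{2\sigma}dx_\perp^2$, and let $C$ be the component of the RR eight-form along the branes. Reducing type IIB supergravity to the two transverse dimensions gives

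$$
\gamma=-4\,d\varrho\,d\sigma-\frac{7\,d\varrho^2}{4\varrho}+\varrho\,d\phi^2-\frac{e^{-2\phi}}{\varrho}\,dC^2,
\qquad
T_a=\tau_a\,\varrho\,e^\phi-q_aC, \tag{22}
$$

where $\tau_a$ and $q_a$ are the tension and the charge of a source.

Nothing depends on $\sigma$, so $p_\sigma=0$, and hence $\varrho=1$ on the whole tree. The momentum $p_C=-q$ is constant on each edge. In terms of $y=e^{-\phi}$ and the running tension $\tau=e^{-\phi}p_\phi$, the geodesic equations are

$$
\dot y=-g\,\tau,\qquad \dot\tau=g\,\frac{q^2-\tau^2}{y}. \tag{23}
$$

At a merger $y$ is continuous, while $\tau$ and $q$ add. On each edge $\kappa^2=(\tau^2-q^2)/y^2$ is constant, and $\ddot y=g^2\kappa^2y$. If $\tau_a=q_a$ for all sources, the tension does not run and $y$ is linear in $\log r$. This reproduces the weak-coupling F-theory solution [16] used in [2].

Suppose instead that our world is a stack of $k$ D7-branes, with $m$ anti-branes at distance $r_1$ and all other sources at distances of order $R$. Put $\ell_1=\frac1{2\pi}\log r_1$ and $\ell_2=\frac1{2\pi}\log(R/r_1)$. The two lower edges have $\kappa=0$. The merged edge starts with $\tau=k+m$ and $q=k-m$. Up to $O(g)$, the dilaton on our stack is then given by $e^{-\phi}=y_1+gk\ell_1$, where $y_1$ solves

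$$
y_1\cosh(g\kappa\ell_2)-\frac{k+m}{\kappa}\sinh(g\kappa\ell_2)=1,\qquad \kappa=\frac{2\sqrt{km}}{y_1}. \tag{24}
$$

This sums all the leading logarithms for a configuration with neither supersymmetry nor axial symmetry. Its expansion begins

$$
e^{-\phi}=1+g\,[\,k\ell_1+(k+m)\ell_2\,]-2km\,g^2\ell_2^2+\dots \tag{25}
$$

The terms beyond one loop vanish for $m=0$. They are generated only at distances larger than $r_1$, where the branes and anti-branes act as a single source.
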